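\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\rad}{L^2_{\mathrm{rad}}}

\begin{document}
\title[Profile decomposition of fractional Schr\"odinger equations]{A short proof of the radial profile decomposition for fractional Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the linear profile decomposition of Cho, Hwang, Kwon and Lee for the fractional Schr\"odinger equation in $\mathbb R^{1+d}$, $d\ge2$, with radial $L^2$ data and L\'evy index $\al>2d/(2d-1)$. The required refinement of the Strichartz estimate is obtained by summing two geometric series at each point of space-time. No bilinear estimate, interpolation theorem or Littlewood-Paley inequality is used.
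\end{abstract}

\maketitle

\section{Introduction}

The fractional Schr\"odinger equation comes from Laskin's version of quantum mechanics \cite{la}, in which L\'evy paths play the role of Brownian ones. This paper concerns the free equation
\begin{equation}\label{eqn}
iu_t+(-\Delta)^{\frac\al2}u=0,\qquad u(0)=f\in L^2(\mathbb R^d),\qquad d\ge2.
\end{equation}
The mass $\|u(t)\|_2^2$ is conserved, and it is unchanged by time translations and by the scaling $u\mapsto h^{-d/2}u(t/h^\al,x/h)$. These symmetries also preserve the $L^q_tL^r_x$ norm when the pair $(q,r)$ is \emph{$\al$-admissible}, by which we mean
\[
2<q,r<\infty,\qquad \frac\al q+\frac dr=\frac d2.
\]
If $\al<2$, the mass does not control such a norm for general data. Guo and Wang \cite{guwa} showed that it does for radial data, provided that $\al>2d/(2d-1)$.

\subsubsection*{\textbf{Linear profile decomposition}}
A profile decomposition says that an estimate of this kind fails to be compact only because of its symmetries. For the Sobolev embedding see G\'erard \cite{ge}. For $\al=2$ and $L^2$ data the result is due to Merle and Vega \cite{meve} ($d=2$), Carles and Keraani \cite{ck} ($d=1$), and B\'egout and Vargas \cite{beva} ($d\ge3$). The radial fractional case was settled by Cho, Hwang, Kwon and Lee \cite{chkl}, who applied it to blowup for the mass-critical Hartree equation and later treated angularly regular data \cite{chkl2}.

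With $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, we write the solution of \eqref{eqn} as
\[
U(t)f(x)=\frac1{(2\pi)^d}\int_{\mathbb R^d}e^{i(x\cdot\xi+t|\xi|^\al)}\widehat f(\xi)\,d\xi,
\]
and we denote by $\rad$ the space of complex-valued radial functions in $L^2$. We prove the following.

\begin{thm}\label{main}
Let $d\ge2$ and $\al>\frac{2d}{2d-1}$, and let $u_n\in\rad$ with $\|u_n\|_2\le1$. After passing to a subsequence, there are $\phi^j\in\rad$ and $(h^j_n,t^j_n)\in(0,\infty)\times\mathbb R$, $j\ge1$, such that the decompositions
\[
u_n=\sum_{j=1}^lU(t^j_n)\big[(h^j_n)^{-d/2}\phi^j(\cdot/h^j_n)\big]+\omega^l_n,\qquad l\ge1,
\]
have the following properties.
\begin{enumerate}
\item For every $\al$-admissible pair $(q,r)$,
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\|U(\cdot)\omega^l_n\|_{L^q_tL^r_x(\mathbb R\times\mathbb R^d)}=0.
\]
\item If $j\ne k$, then as $n\to\infty$
\[
\text{either}\quad\frac{h^j_n}{h^k_n}+\frac{h^k_n}{h^j_n}\to\infty,\quad\text{or}\quad(h^j_n)=(h^k_n)\ \text{ and }\ \frac{|t^j_n-t^k_n|}{(h^j_n)^\al}\to\infty.
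\]
\item For every $l$,
\[
\lim_{n\to\infty}\Big(\|u_n\|_2^2-\sum_{j=1}^l\|\phi^j\|_2^2-\|\omega^l_n\|_2^2\Big)=0.
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{chkl}, where $\al<2$, the pair $(q,r)$ is fixed beforehand, and (2) is stated with upper limits. The only result we quote is the single-frequency Strichartz estimate \eqref{basic} of Guo and Wang. It is the non-endpoint part of the estimate that \cite{chkl} also quotes as its starting point.

\subsubsection*{\textbf{Comparison with earlier proofs}}
In \cite{chkl} a bilinear estimate, an $L^4_{t,x}$ estimate, the Littlewood-Paley inequality and interpolation lead to a refined Strichartz estimate involving $L^p$ norms of $\widehat f$. That refinement detects scales but not times. Hence the scales are extracted first, each piece is decomposed again in time, and the resulting double family is reassembled by an orthogonality lemma in $L^q_tL^r_x$. The proof in \cite{chkl2} follows the same plan.

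Two shorter routes are known for related problems. Fanelli and Visciglia \cite{favi} reduce matters to G\'erard's theorem. This requires data of positive regularity and, as noted in \cite{chkl2}, does not reach $L^2$. In the inverse Strichartz method of Killip and Visan \cite{kivi,vi} all parameters of a profile are extracted together; see \cite{kmmv} for a radial problem. There one usually isolates a single frequency by expanding the Littlewood-Paley square function and estimating the interactions between different frequencies. A second step then passes to an $L^\infty$ norm.

We replace both of these steps by one pointwise inequality, valid for all admissible pairs at once. For $\theta$ slightly less than $1$, the radial estimate in $L^{\theta q}_tL^{\theta r}_x$ \emph{gains} derivatives. So high frequencies can be summed absolutely, while low frequencies are summed using an $L^\infty$ bound. Different frequencies never interact, and sharp Fourier cutoffs suffice. The quantity that results measures scale and time together, and the theorem follows by a single induction.

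The ingredients are not new. Splitting a sum at a threshold that depends on the point is Hedberg's device \cite{he}. Its dyadic form is Oru's lemma in \cite{brmi}, and Proposition \ref{ref-str-prop} is a space-time analogue of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{gmo}. The pair $(\theta q,\theta r)$ is already used in \cite{chkl}, for one frequency at a time. Lemma \ref{compact} rests on the radial inequality of Strauss \cite{st}, and the induction is the standard one in Hilbert space \cite{scti,kivi}. The contribution here is the observation that the pointwise argument applies at the $L^2$ level, where it removes all the harmonic analysis beyond \eqref{basic}.

Section 2 contains the refined Strichartz estimate. In Section 3 we extract the profiles and prove Theorem \ref{main}.

\section{Refined Strichartz Estimates}

For $k\in\mathbb Z$, let $P_k$ be the Fourier multiplier whose symbol is the characteristic function of $\{2^k\le|\xi|<2^{k+1}\}$. Thus $\sum_k\|P_kf\|_2^2=\|f\|_2^2$. We recall from \cite[Theorem 1.5(b)]{guwa} that if $d\ge2$, $\al>1$ and
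\begin{equation}\label{range}
2\le a,b<\infty,\qquad\frac1a<\frac{2d-1}2\Big(\frac12-\frac1b\Big),
\end{equation}
then for all $f\in\rad$ and $k\in\mathbb Z$
\begin{equation}\label{basic}
\|U(\cdot)P_kf\|_{L^a_tL^b_x}\lesssim2^{k(\frac d2-\frac db-\frac\al a)}\|P_kf\|_2.
\end{equation}
(The cutoffs in \cite{guwa} are smooth. To get \eqref{basic}, apply that statement to the function $P_kf$, which has only two nonzero smooth dyadic pieces.)

We measure concentration by
\[
\|f\|_*=\sup_{k\in\mathbb Z,\ t\in\mathbb R}2^{-kd/2}\|U(t)P_kf\|_{L^\infty_x}.
\]
The Cauchy-Schwarz inequality on the Fourier side gives
\begin{equation}\label{trivial}
\|P_0f\|_\infty\le\|f\|_*\lesssim\|f\|_2.
\end{equation}

\begin{prop}\label{ref-str-prop}
Let $\al>\frac{2d}{2d-1}$ and let $(q,r)$ be $\al$-admissible. There is $\theta\in(0,1)$ such that for all $f\in\rad$
\begin{equation}\label{ref-str}
\|U(\cdot)f\|_{L^q_tL^r_x}\lesssim\|f\|_*^{1-\theta}\|f\|_2^\theta.
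\end{equation}
\end{prop}

\begin{proof}
We have $q,r>2$ and $\frac1q=\frac d\al(\frac12-\frac1r)<\frac{2d-1}2(\frac12-\frac1r)$. Hence $(a,b)=(\theta q,\theta r)$ satisfies \eqref{range} for some $\theta<1$. For this pair
\[
\frac d2-\frac db-\frac\al a=-\sigma,\qquad\text{where}\quad\sigma=\frac d2\cdot\frac{1-\theta}\theta>0.
\]
Assume $f\ne0$, and set
\[
v_k(t,x)=U(t)P_kf(x),\qquad M(t,x)=\Big(\sum_k2^{2k\sigma}|v_k(t,x)|^2\Big)^{1/2}.
\]
By the triangle inequality in $L^{a/2}_tL^{b/2}_x$ and \eqref{basic},
\begin{equation}\label{M}
\|M\|_{L^a_tL^b_x}^2\le\sum_k2^{2k\sigma}\|v_k\|_{L^a_tL^b_x}^2\lesssim\sum_k\|P_kf\|_2^2=\|f\|_2^2.
\end{equation}

By definition, $|v_k|\le2^{kd/2}\|f\|_*$ and $|v_k|\le2^{-k\sigma}M$. Fix a point $(t,x)$ where $0<M<\infty$. Using the first bound for $2^k\le N$ and the second for $2^k>N$, we get
\[
\sum_k|v_k|\lesssim N^{d/2}\|f\|_*+N^{-\sigma}M.
\]
For $N=(M/\|f\|_*)^{2\theta/d}$ both terms equal $\|f\|_*^{1-\theta}M^\theta$. Where $M=0$ all the $v_k$ vanish. Since $U(t)f=\sum_kv_k(t)$ in $L^2_x$, it follows that
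\[
|U(t)f(x)|\lesssim\|f\|_*^{1-\theta}M(t,x)^\theta\qquad\text{almost everywhere}.
\]
Now \eqref{ref-str} follows from \eqref{M}, because $\|M^\theta\|_{L^q_tL^r_x}=\|M\|_{L^a_tL^b_x}^\theta$.
\end{proof}

\section{Linear profile decomposition}

For $h\in2^{\mathbb Z}$ and $t\in\mathbb R$, define unitary operators on $\rad$ by
\[
D_hf=h^{-d/2}f(\cdot/h),\qquad\Ga_{h,t}=U(t)D_h.
\]
Since $D_hU(t)=U(h^\al t)D_h$ and $P_0D_{2^k}=D_{2^k}P_k$, we have
\begin{equation}\label{group}
\Ga_{h,t}^{-1}\Ga_{h',t'}=\Ga_{h'/h,\,(t'-t)/h^\al},\qquad\|f\|_*=\sup_{h,t}\|P_0\Ga_{h,t}^{-1}f\|_\infty.
\end{equation}
A sequence $\Ga_n=\Ga_{h_n,t_n}$ will be called a \emph{frame}. Two frames $\Ga_n$ and $\Ga_n'$ are \emph{orthogonal} if
\begin{equation}\label{orth}
\Big|\log\frac{h_n'}{h_n}\Big|+\frac{|t_n'-t_n|}{h_n^\al}\to\infty.
\end{equation}
This relation is symmetric, and it is unaffected when $h_n$ or $h_n'$ is multiplied by a constant.

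\subsection{Extraction of one profile}
Radial symmetry prevents concentration far from the origin, in the following form.

\begin{lem}\label{compact}
If $f_n\rightharpoonup f$ weakly in $\rad$, then $\|P_0f_n-P_0f\|_\infty\to0$.
\end{lem}

\begin{proof}
We may take $f=0$. Let $F_n=P_0f_n$. Each value $F_n(x)$ is a bounded linear functional of $f_n$, so $F_n\to0$ pointwise. By the Fourier support, $F_n$ and $\nabla F_n$ are bounded in $L^2\cap L^\infty$. In particular the $F_n$ are uniformly Lipschitz, so the convergence is uniform on balls. Finally, $F_n$ is radial and vanishes at infinity, whence
\[
|F_n(x)|^2\le2\int_{|x|}^\infty|F_n|\,|\partial_\rho F_n|\,d\rho\lesssim|x|^{1-d}\|F_n\|_2\|\nabla F_n\|_2\lesssim|x|^{1-d}.
\]
As $d\ge2$, the convergence is uniform on $\mathbb R^d$.
\end{proof}

\begin{prop}\label{one}
Let $(w_n)$ be bounded in $\rad$, and let $\Ga^1_n,\dots,\Ga^l_n$ $(l\ge0)$ be frames with $(\Ga^j_n)^{-1}w_n\rightharpoonup0$ for each $j$. After passing to a subsequence, there are a frame $\Ga_n$ orthogonal to all of them and $\phi\in\rad$ such that
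\[
\Ga_n^{-1}w_n\rightharpoonup\phi,\qquad\lim_{n\to\infty}\|w_n\|_*\lesssim\|\phi\|_2.
\]
The implicit constant depends only on $d$.
\end{prop}

\begin{proof}
We may assume that $\|w_n\|_*\to\ep$. If $\ep=0$, take $t_n=0$ and $h_n=2^n\max\{1,h^1_n,\dots,h^l_n\}$, and let $\phi$ be the weak limit of a subsequence of $\Ga_n^{-1}w_n$.

Suppose $\ep>0$. By \eqref{group} there is a frame with $\|P_0\Ga_n^{-1}w_n\|_\infty\to\ep$, and along a subsequence $\Ga_n^{-1}w_n\rightharpoonup\phi$. Lemma \ref{compact} and \eqref{trivial} give
\[
\ep=\|P_0\phi\|_\infty\lesssim\|\phi\|_2.
\]
If $\Ga_n$ were not orthogonal to some $\Ga^j_n$, then by \eqref{group} we would have, along a further subsequence, $(\Ga^j_n)^{-1}\Ga_n=U(s_n)D_h$ with $h$ fixed and $s_n$ convergent. Then $U(s_n)D_h\phi$ converges in norm, and so
\[
\|\phi\|_2^2=\lim_{n\to\infty}\langle w_n,\Ga_n\phi\rangle=\lim_{n\to\infty}\big\langle(\Ga^j_n)^{-1}w_n,\,U(s_n)D_h\phi\big\rangle=0.
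\]
This contradicts $\ep>0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
To iterate Proposition \ref{one} we use the following fact, whose proof closes the section.

\begin{lem}\label{weak}
If the frames $\Ga_n$ and $\Ga_n'$ are orthogonal, then $\Ga_n^{-1}\Ga_n'\phi\rightharpoonup0$ for every $\phi\in\rad$.
\end{lem}

Put $\omega^0_n=u_n$. Suppose that, along a subsequence, we have found $\phi^1,\dots,\phi^l$ and pairwise orthogonal frames $\Ga^j_n=\Ga_{h^j_n,t^j_n}$ such that $\omega^l_n=u_n-\sum_{j\le l}\Ga^j_n\phi^j$ satisfies
\begin{equation}\label{ind}
(\Ga^j_n)^{-1}\omega^l_n\rightharpoonup0,\qquad1\le j\le l.
\end{equation}
Proposition \ref{one}, applied to $w_n=\omega^l_n$, gives a further subsequence, a frame $\Ga^{l+1}_n$ orthogonal to the previous ones, and $\phi^{l+1}$ with
\begin{equation}\label{step}
(\Ga^{l+1}_n)^{-1}\omega^l_n\rightharpoonup\phi^{l+1},\qquad\lim_{n\to\infty}\|\omega^l_n\|_*\lesssim\|\phi^{l+1}\|_2.
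\end{equation}
Then $\omega^{l+1}_n=\omega^l_n-\Ga^{l+1}_n\phi^{l+1}$ satisfies \eqref{ind} with $l+1$ in place of $l$. Indeed, for $j=l+1$ this is \eqref{step}, and for $j\le l$ it follows from Lemma \ref{weak}. Also, by \eqref{step},
\begin{equation}\label{mass}
\|\omega^{l+1}_n\|_2^2=\|(\Ga^{l+1}_n)^{-1}\omega^l_n-\phi^{l+1}\|_2^2=\|\omega^l_n\|_2^2-\|\phi^{l+1}\|_2^2+o(1).
\end{equation}
We continue indefinitely and pass to the diagonal subsequence. For each $j$, the finitely many $\Ga^j_n$ left undefined are chosen arbitrarily.

Summing \eqref{mass} gives (3). In particular $\sum_j\|\phi^j\|_2^2\le1$ and $\limsup_n\|\omega^l_n\|_2\le1$. So Proposition \ref{ref-str-prop} and \eqref{step} yield
\[
\limsup_{n\to\infty}\|U(\cdot)\omega^l_n\|_{L^q_tL^r_x}\lesssim\|\phi^{l+1}\|_2^{1-\theta}\to0\qquad\text{as }l\to\infty,
\]
which is (1).

It remains to put \eqref{orth} in the form (2). By one more diagonal argument we may assume that every ratio $h^j_n/h^k_n$ converges in $[0,\infty]$. Being a power of $2$, it is either eventually constant or tends to $0$ or $\infty$. For each $j$, let $i$ be the least index for which $h^j_n/h^i_n$ is eventually equal to a constant $c$, and replace $(h^j_n,\phi^j)$ by $(h^i_n,D_c\phi^j)$. This changes neither $\|\phi^j\|_2$ nor, for large $n$, the function $\Ga^j_n\phi^j$. Thus (1), (3) and the orthogonality of the frames persist. Now any two sequences of scales either coincide or have ratio tending to $0$ or $\infty$, so \eqref{orth} gives (2). \qed

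\begin{proof}[Proof of Lemma \ref{weak}]
By \eqref{group} and \eqref{orth}, we must show that for $\phi,\psi\in\rad$
\[
\langle\Ga_{h,t}\phi,\psi\rangle=\frac{h^{d/2}}{(2\pi)^d}\int e^{it|\xi|^\al}\widehat\phi(h\xi)\overline{\widehat\psi(\xi)}\,d\xi\to0\qquad\text{as }|\log h|+|t|\to\infty.
\]
By density and unitarity we may assume that $\widehat\phi$ and $\widehat\psi$ have compact support in $\mathbb R^d\setminus\{0\}$. Then the integral vanishes for all $t$, except for finitely many $h\in2^{\mathbb Z}$. For each of these $h$, polar coordinates and the substitution $\tau=|\xi|^\al$ turn it into $\int e^{it\tau}g(\tau)\,d\tau$ with $g\in L^1(\mathbb R)$. This tends to $0$ as $|t|\to\infty$ by the Riemann-Lebesgue lemma.
\end{proof}

\end{document}
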